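\documentclass[12pt]{article}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}{Observation}

\newcommand{\f}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\sat}{sat}

\title{On Edge-Colored Saturation of Cliques: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\C_c(K_k)$ be the family of edge-colorings of $K_k$ with exactly $c$
colors, taken from a palette of size $t$. A theorem of Ferrara, Johnston, Loeb,
Pfender, Schulte, Smith, Sullivan, Tait and Tompkins states that the saturation
number $\sat_t(n,\C_c(K_k))$ has order $n\log n$ when
$c\ge\binom{k-1}{2}+2$, and order $n$ for smaller $c$.

We give a short, self-contained proof. The $n\log n$ lower bound is a single
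count of vertex labelings. One spare label replaces the second stage that the
earlier proofs need, and improves the constant of Ferrara et al. One
construction gives both upper bounds. The same proof determines the order of
the saturation number for every family of edge-colorings of $K_k$.

\medskip
{\bf Keywords: saturation; edge-coloring; rainbow clique}
\end{abstract}

\section{Edge-colored Saturation of Cliques}

A saturation problem asks how few edges a graph can have if it avoids a given
family of subgraphs and is maximal with this property. Erd\H{o}s, Hajnal and
Moon \cite{EHM} solved the problem for cliques, and Hanson and Toft \cite{HT}
brought edge colors into the subject.

Throughout, edges are colored from $[t]=\{1,\dots,t\}$, not necessarily
properly, and a copy of a colored graph must carry the same colors as the
original. Let $\f$ be a family of colored graphs, each having at least one
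edge. A colored graph is \emph{$(\f,t)$-saturated} if it has no copy of a member
of $\f$, but acquires one whenever two nonadjacent vertices are joined by an
edge of any color. The least number of edges in such a graph on $n$ vertices is
$\sat_t(n,\f)$. Any colored graph that avoids $\f$ extends to a saturated graph
on the same vertices: add colored edges one at a time for as long as $\f$ can
be avoided.

We write $\C_c(K_k)$ for the colorings of $K_k$ in which exactly $c$ colors
appear. We always take $1\le c\le\min\{t,\binom k2\}$, which says just that this
family is nonempty. For $c=\binom k2$ it is the family $\R(K_k)$ of
\emph{rainbow} cliques.

\subsection{Rainbow Cliques and Cliques with $c$ Colors}

Barrus, Ferrara, Vandenbussche and Wenger \cite{BFVW} placed the order of
$\sat_t(n,\R(K_k))$ between $n\log n/\log\log n$ and $n\log n$, and conjectured
that the latter is correct. This was proved independently by Gir\~ao, Lewis and
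Popielarz \cite{GLP}, by Kor\'andi \cite{K}, and by Ferrara et al.\ \cite{FJL}.
Our subject is the main theorem of the last paper, which covers every $c$.

\begin{theorem}[{\cite[Theorem 1]{FJL}}]\label{thm:main}
Fix $k\ge3$, $1\le c\le\binom k2$ and $t\ge c$. Then
\[
\sat_t(n,\C_c(K_k))=
\begin{cases}
\Theta(n\log n) & \text{for } c\ge\binom{k-1}{2}+2,\\[2pt]
\Theta(n) & \text{for } c\le\binom{k-1}{2}+1.
\end{cases}
\]
\end{theorem}

The three earlier proofs of the $n\log n$ lower bound start from the fact that
nonadjacent vertices of a saturated graph are joined by a rainbow path with two
edges. They then use the method of Hansel \cite{H} and of Katona and Szemer\'edi
\cite{KS}: attach a subset of a product space to each vertex, control the
overlaps, and apply convexity. (See Alon \cite{A} for a recent account.) Our
proof uses the same fact and the same method.

The rainbow paths give no control over \emph{adjacent} pairs, however, and each
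earlier proof has a second stage that deals with them.
\begin{itemize}
\item Ferrara et al.\ pass to minimum-weight covers by complete $t$-partite
graphs. After bounding this weight for $K_n$, they decompose the saturated
graph into stars in order to transfer the bound to its complement.
\item Gir\~ao, Lewis and Popielarz produce a random clique. They bound its order
by $\sqrt{2m}+1$, where $m$ is the number of edges, and solve the resulting
implicit inequality for $m$ asymptotically.
\item Kor\'andi splits the vertices at degree $\log^3n$ and bounds the
multiplicity of the overlaps among the vertices of low degree. This also gives
a better constant, which is sharp for rainbow triangles.
\end{itemize}
We remove the second stage. Each vertex reserves for itself a label that is not
a color, and then the sets attached to the vertices are all disjoint. No
auxiliary cover, clique bound, degree threshold or asymptotic estimate remains.

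\subsection{Twins}

In a colored graph, say that a vertex $w$ \emph{separates} $u$ and $v$ if $uw$
and $vw$ are edges of different colors. Two distinct vertices of a colored
clique are \emph{twins} if no vertex separates them. The threshold in
Theorem~\ref{thm:main} comes from the following fact, whose two directions are
implicit in \cite{FJL}.

\begin{observation}\label{obs:twins}
Some member of $\C_c(K_k)$ has a pair of twins if and only if
$c\le\binom{k-1}{2}+1$.
\end{observation}

Indeed, $a$ and $b$ are twins exactly when each of the $k-2$ edges $bw$ with
$w\notin\{a,b\}$ repeats the color of $aw$. The other
$\binom k2-(k-2)=\binom{k-1}{2}+1$ edges may be colored freely.

\section{Asymptotics}\label{sec:asymptotics}

We begin with the lower bound, which is not restricted to cliques.

\begin{theorem}\label{thm:lower}
Let $\f$ be a family of colored graphs and let $i\in[t]$. Suppose that in each
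member of $\f$, the ends of every edge of color $i$ are separated by some
vertex. Then, for every $n\ge1$,
\[
\sat_t(n,\f)\ge\frac n2\left(\log_{t+1}n-1\right).
\]
\end{theorem}

\begin{proof}
Let $G$ be an $(\f,t)$-saturated graph on $n$ vertices. Any two nonadjacent
vertices are separated in $G$, since joining them in color $i$ creates a member
of $\f$ through the new edge.

Say that a labeling $f\colon V(G)\to\{0,1,\dots,t\}$ \emph{selects} the vertex
$v$ if
\[
f(v)=0\qquad\text{and}\qquad
f(w)\text{ is the color of }vw\text{ for every neighbor }w\text{ of }v.
\]
No labeling selects two vertices $u$ and $v$. If they were adjacent, $f(u)$
would be both $0$ and the color of $uv$. If they were not, a vertex separating
them would have two different labels.

The proportion of labelings that select $v$ is $(t+1)^{-d(v)-1}$. Hence, by the
AM--GM inequality,
\[
1\ \ge\ \sum_{v\in V(G)}(t+1)^{-d(v)-1}\ \ge\ n\,(t+1)^{-2e(G)/n-1},
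\]
and taking logarithms gives the result.
\end{proof}

For $t\ge3$ we have $(t+1)^2<t^3$, so the coefficient $1/(2\log(t+1))$ of
$n\log n$ exceeds $1/(3\log t)$. Thus Theorem~\ref{thm:lower} also contains the
general bound $(\frac13-o(1))\frac{n\log n}{\log t}$ of
\cite[Theorem 5]{FJL}, whose hypothesis is that the ends of all edges are
separated.

We turn to the upper bounds. The arXiv version of \cite{FJL} gives a
construction for the linear range and quotes \cite{BFVW} for $c=\binom k2$, but
has no construction for the values in between. The next theorem handles all $c$
together. Its ingredients are known: an independent set joined to small
disjoint blocks appears in \cite{FJL} and, with one block per color, in
\cite{GLP}, and edge colors are read off from strings in, for example,
\cite{K}.

\begin{theorem}\label{thm:upper}
Let $k\ge3$ and $n\ge2$, and let $\f$ be a family of colorings of $K_k$.
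Suppose that for each $i\in[t]$, some $F_i\in\f$ has an edge $a_ib_i$ of color
$i$. Put $\ell=1$ if $a_i$ and $b_i$ are twins in $F_i$ for every $i$, and
$\ell=\lceil\log_2n\rceil$ otherwise. Then
\[
\sat_t(n,\f)\le t(k-2)\ell\, n.
\]
\end{theorem}

\begin{proof}
Let $m=t(k-2)\ell$. The bound is trivial if $n\le m$, so assume $n>m$. For
$i\in[t]$ and $j\in[\ell]$, take disjoint copies $Q_{ij}$ of the colored clique
$F_i-\{a_i,b_i\}$, and add a set $I$ of $n-m$ further vertices. Give each
vertex of $I$ a binary string of length $\ell$; the strings are arbitrary in the
twin case and distinct otherwise. Join $v\in I$ to all of $Q_{ij}$, using the
colors at $a_i$ if the $j$th bit of $v$ is $0$, and the colors at $b_i$ if it is
$1$. There are no other edges. A clique has at most one vertex in $I$ and meets
at most one $Q_{ij}$, so this graph has no $K_k$. Extend it to an
$(\f,t)$-saturated graph $G$.

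Suppose that $u,v\in I$ are joined in $G$ by an edge of color $i$. Choose a
position $j$ where their strings differ; in the twin case take $j=1$, as the two
ways of joining a vertex to $Q_{i1}$ then coincide. Now $u$, $v$ and $Q_{ij}$
form a copy of $F_i$, a contradiction. So every edge of $G$ meets one of the $m$
vertices outside $I$, and $e(G)\le mn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $F\in\C_c(K_k)$ and an edge $ab$ of $F$, with $a$ and $b$ twins if any
such choice exists. For each $i\in[t]$, permuting the palette turns $F$ into a
graph $F_i\in\C_c(K_k)$ in which $ab$ has color $i$.

If $c\ge\binom{k-1}{2}+2$, then no member of $\C_c(K_k)$ has twins, by
Observation~\ref{obs:twins}. Theorems~\ref{thm:lower} and~\ref{thm:upper} give
the order $n\log n$.

If $c\le\binom{k-1}{2}+1$, then $a$ and $b$ are twins in every $F_i$, and
Theorem~\ref{thm:upper} gives the upper bound $t(k-2)n$. Since $k\ge3$,
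nonadjacent vertices of a saturated graph have a common neighbor. Such a graph
is therefore connected and has at least $n-1$ edges.
\end{proof}

\section{Arbitrary Families of Colored Cliques}

Ferrara et al.\ ask in their conclusion what happens for families that are not
closed under permuting the colors. Theorems~\ref{thm:lower}
and~\ref{thm:upper} do not assume this symmetry, so for cliques they settle the
order of magnitude.

\begin{corollary}\label{cor:all}
Fix $k\ge3$, $t\ge1$ and any family $\f$ of colorings of $K_k$.
\begin{enumerate}
\item If some color of $[t]$ appears in no member of $\f$, then
$\sat_t(n,\f)=\binom n2$.
\item If each color of $[t]$ joins a pair of twins in some member of $\f$, then
$\sat_t(n,\f)=\Theta(n)$.
\item In all other cases, $\sat_t(n,\f)=\Theta(n\log n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, an edge of the missing color never creates a member of $\f$,
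so every saturated graph is complete. In the other two cases,
Theorem~\ref{thm:upper} gives the upper bound. The lower bound in the second
case follows from connectivity, as above. In the third case some color never
joins twins, and Theorem~\ref{thm:lower} applies to that color.
\end{proof}

The example proposed in \cite{FJL} has $t=3$ and consists of two triangles, with
edge colors $1,1,2$ and $3,3,3$. All three colors appear, and no edge of color
$1$ joins twins. Its saturation number is therefore $\Theta(n\log n)$.

\section{Conclusion}

We have not tried to optimize constants. For rainbow cliques, Kor\'andi's lower
bound \cite{K} has a larger constant than Theorem~\ref{thm:lower}. For $t=2$,
the property of $G$ used in our count forces its rainbow connection number to be
at most $2$, and Li, Li and Sun \cite{LLS} showed that the sparsest such graphs
have $(1+o(1))n\log_2n$ edges. The exact value of $\sat_t(n,\C_2(K_3))$ is a
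separate theorem of \cite{FJL}, which we have not revisited. It would be
interesting to find the leading constants in the last two cases of
Corollary~\ref{cor:all}.

\end{document}
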